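# Large deviations for locally monotone SPDEs with jumps: optimal exponential moments and no compactness

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove a Freidlin–Wentzell large deviation principle (LDP) for SPDEs with fully locally monotone coefficients, driven by Wiener and Poisson noise, on an arbitrary Gelfand triple. It holds in the uniform topology, uniformly over bounded sets of initial data, and it allows gradient-dependent noise. The square-exponential integrability of the jumps assumed in earlier work is replaced by finiteness of the ordinary exponential moments. For additive and product noise this condition is also necessary. We also prove well-posedness in the fully locally monotone framework without a compact embedding.

## 1. Introduction

On a Gelfand triple $V\subset H\subset V^*$ consider

$$dX_t=A(t,X_t)\,dt+\sqrt\varepsilon\,B(t,X_t)\,dW_t+\varepsilon\int_Z f(t,X_{t-},z)\,\tilde N(dt,dz),\qquad X_0=x\in H,\tag{1.1}$$

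where $N$ is a Poisson random measure with intensity $\varepsilon^{-1}dt\,\nu(dz)$.

### Previous results

For $B=0$, Xiong and Zhai [XZ] proved the LDP in the locally monotone framework of [BLZ], where the monotonicity constant may depend on only one of its two arguments. Their proof uses compactness of $V\subset H$. They assume

$$|f(t,v,z)|_H\le L(t,z)(1+|v|_H),\qquad |f(t,u,z)-f(t,v,z)|_H\le G(t,z)|u-v|_H,\tag{1.2}$$

with $L,G\in L^2(dt\otimes\nu)$. They also require $e^{\delta L^p}$ and $e^{\delta G^2}$ to be integrable on sets of finite measure, for some $\delta>0$ and a sufficiently large $p\ge4$.

The best result we know in that framework is due to Wu, Zhai and Zhu [WZZ]. It needs no compactness, and requires integrability of $e^{\delta L^2}$ and $e^{\delta G}$. The recent work [GS] on fluid models assumes both compactness and square-exponential integrability.

In the *fully* locally monotone framework of Röckner, Shang and Zhang [RSZ], the monotonicity constant may depend on both arguments. There the LDP was proved by Pan, Shang, Zhai and Zhang [PSZZ] for gradient-dependent Wiener noise, and by Kumar and Mohan [KM] for Lévy noise with coefficients of linear growth in $H$. All three papers need a compact embedding, already for existence of solutions.

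Ordinary exponential moments were known to suffice in more special situations: in finite dimensions [BD, Chapter 10], for Ornstein–Uhlenbeck type equations [RZ], and for semilinear equations in a weaker topology [SZ]. In the critical variational setting, compactness is not needed for the Gaussian LDP [TV] or for well-posedness with jumps [BGV]. That setting has a Hilbert space $V$ and different structural hypotheses, and we do not claim to contain it.

### What is new

1. Fully locally monotone equations are well posed (Theorem A) and satisfy the LDP (Theorem B) without a compact embedding.
2. Integrability of $e^{\delta L^2}$ is replaced by integrability of $e^{\lambda L}$ for every $\lambda$, and the Lipschitz bound need only be local (Corollary C). This exponential condition cannot be weakened (Theorem D).
3. The bounds (1.2) are not needed. They are replaced by exponential versions of the growth, monotonicity and coercivity conditions, which allow the jump coefficient to depend on the $V$-norm (Examples 1 and 2).
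4. The LDP is uniform over bounded, not only compact, sets of initial data.

In particular, Theorem B strictly contains the main theorems of [XZ] and [WZZ].

We use the controls of [BDM, BCD]. The idea of comparing the controlled process with the skeleton driven by the same random control comes from [MSZ, LSZZ], and its connection with uniformity from [Sa]. We implement it by a change of measure in the spirit of Föllmer [Fö]. Compactness is avoided by iterated-limit arguments (Proposition 4.1 and Lemma 5.2). Square-exponential moments are avoided by estimating the square root of a quadratic variation instead of its mean (Proposition 7.2).

## 2. Results

Let $V$ be a separable reflexive Banach space, densely and continuously embedded in a separable Hilbert space $H$. We write $\|\cdot\|$ and $\|\cdot\|_*$ for the norms of $V$ and $V^*$, and $\langle\cdot,\cdot\rangle$ for their duality. Hilbert norms and inner products are written $|\cdot|$ and $(\cdot,\cdot)$. Fix $T>0$ and put $d(\phi,\psi)=\sup_{t\le T}|\phi_t-\psi_t|$.

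Let $(Z,\nu)$ be a $\sigma$-finite standard Borel space. Let $W$ be a cylindrical Wiener process on a separable Hilbert space $U$, independent of $N$. We use the augmented natural filtration of $(W,N)$.

The coefficients are Borel maps, defined for $v\in V$, with $A(t,v)\in V^*$ and

$$\Sigma(t,v):=(B(t,v),f(t,v,\cdot))\in\mathcal K:=L_2(U,H)\oplus L^2(\nu;H).$$

They are extended by zero to $v\in H\setminus V$. We often suppress $t$ and $z$. A *solution* of (1.1) is an adapted càdlàg $H$-valued process, with paths in $L^\alpha(0,T;V)$, that satisfies the integrated equation in $V^*$.

Fix $\alpha>1$ and let $\alpha'=\alpha/(\alpha-1)$. A *system of weights* is a family

$$w_R(v)=w_R(t,v)=F_R(t)+C_R\|v\|^\alpha,\qquad R\ge1,$$

with $0\le F_R\in L^1(0,T)$ and $C_R\ge0$. The growth in $R$ is unrestricted.

**Hypothesis (H).** There are $\kappa,\theta>0$, $0\le F\in L^1(0,T)$ and weights $w_R$ such that the following hold for $t$ outside a null set, all $R\geq1$ and all $u,v,\phi\in V$.

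- **(H1)** The map $s\mapsto\langle A(u+sv),\phi\rangle$ is continuous.
- **(H2)** If $|u|,|v|\le R$, then
$$2\langle A(u)-A(v),u-v\rangle+\kappa|\Sigma(u)-\Sigma(v)|^2\le(w_R(u)+w_R(v))|u-v|^2 .$$
- **(H3)** $2\langle A(v),v\rangle+\kappa|\Sigma(v)|^2+\theta\|v\|^\alpha\le F(t)(1+|v|^2)$.
- **(H4)** If $|v|\le R$, then $\|A(v)\|_*^{\alpha'}+|\Sigma(v)|^2\le w_R(v)$.

**Theorem A.** *Under (H), equation (1.1) has a unique solution $X^{\varepsilon,x}$ for every $x\in H$ and $0<\varepsilon\le\kappa$.*

For $\psi:Z\to\mathbb R$ and $\lambda>0$ put

$$\Lambda_\lambda[\psi]=\frac1\lambda\int_Z(e^{\lambda\psi}-1-\lambda\psi)\,d\nu\ \ge0 .$$

**Hypothesis (E).** The data in (H) can be chosen so that, for some numbers $\lambda_0,\lambda_R>0$, the following also hold.

- **(E1)** If $|v|\le R$, then $\int_Z|f(v)|^2e^{R|f(v)|}\,d\nu\le w_R(v)$.
- **(E2)** For $u\ne v$, (H2) remains true after adding to its left side
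$$|u-v|^2\,\Lambda_{\lambda_R}\Big[\frac{2(f(u)-f(v),u-v)}{|u-v|^2}\Big].$$
- **(E3)** (H3) remains true after adding to its left side
$$(1+|v|^2)\,\Lambda_{\lambda_0}\Big[\frac{2(f(v),v)}{1+|v|^2}\Big].$$

When $f=0$, (E) adds nothing to (H).

A *control* is a Borel pair $c=(h,g)$, with $h:[0,T]\to U$ and $g:[0,T]\times Z\to[0,\infty)$, of finite cost

$$J(c)=\int_0^Tq_c(t)\,dt,\qquad q_c(t)=\tfrac12|h(t)|^2+\int_Z\ell(g(t,z))\,\nu(dz),$$

where $\ell(r)=r\log r-r+1$. The *skeleton equation* is

$$Y'=A(t,Y)+\Gamma_c(t,Y),\quad Y_0=x,\qquad \Gamma_c(v):=B(v)h+\int_Zf(v)(g-1)\,d\nu.\tag{2.1}$$

**Theorem B.** *Assume (H) and (E). For each $x\in H$ and each control $c$, equation (2.1) has a unique solution $Y^{x,c}\in C([0,T];H)\cap L^\alpha(0,T;V)$. The function*

$$I_x(\phi)=\inf\{J(c):Y^{x,c}=\phi\},\qquad\inf\emptyset=\infty,$$

*has compact level sets in $C([0,T];H)$. For all $\rho,s_0,\delta,\gamma>0$ there is $\varepsilon_0>0$ such that*

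$$\mathbb P\big(d(X^{\varepsilon,x},\phi)<\delta\big)\ge e^{-(I_x(\phi)+\gamma)/\varepsilon},\tag{2.2}$$

$$\mathbb P\big(d(X^{\varepsilon,x},\{I_x\le s\})\ge\delta\big)\le e^{-(s-\gamma)/\varepsilon}\tag{2.3}$$

*whenever $\varepsilon\le\varepsilon_0$, $|x|\le\rho$, $I_x(\phi)\le s_0$ and $0\le s\le s_0$.*

Since the level sets are compact, (2.2) and (2.3) give the usual LDP bounds for measurable $d$-open and $d$-closed subsets of $D([0,T];H)$. In particular the LDP holds in the Skorokhod topology.

**Corollary C.** *Suppose that $(A,B,0)$ satisfies (H). Suppose that $|f(t,v,z)|\le L(t,z)(1+|v|)$, and that $|f(t,u,z)-f(t,v,z)|\le G_R(t,z)|u-v|$ for $|u|,|v|\le R$. Assume*

$$\iint L^2e^{\lambda L}\,d\nu\,dt<\infty\ \text{ for all }\lambda>0,\qquad \iint G_R^2e^{\delta_RG_R}\,d\nu\,dt<\infty\ \text{ for some }\delta_R>0.\tag{2.4}$$

*Then Theorems A and B apply.*

*Proof.* The arguments of $\Lambda$ in (E2) and (E3) are bounded in modulus by $2G_R$ and $4L$. Also $\Lambda_\lambda[\psi]\le\lambda\int\psi^2e^{\lambda|\psi|}d\nu$. With $\lambda_R=\delta_R/2$ and $\lambda_0=1$, every term containing $f$ in (H) and (E) is absorbed by enlarging $F$ and $F_R$. ∎

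The hypotheses of [XZ] and [WZZ] imply (2.4), because $\{L>1\}$ and $\{G>1\}$ have finite measure. Tails such as $\nu(L>r)\asymp e^{-r^a}$ with $1<a<2$ satisfy (2.4) but not their hypotheses.

**Theorem D.** *Assume (H). Suppose that $X^{\varepsilon,x}$ satisfies an LDP at speed $1/\varepsilon$ in the Skorokhod space, with some rate function having compact level sets. Let $r>0$, and let $m\ge0$ be measurable with $|f(t,v,z)|\ge m(z)$ for all $t$ and all $v\in V$ such that $|v-x|\le r$. Then*

$$\int_Z m^2e^{\lambda m}\,d\nu<\infty\quad\text{for all }\lambda>0.$$

*In particular, let $(A,B,0)$ satisfy (H) and let $\psi$ be square integrable. Suppose either that $f=\psi(z)$ is additive, or that $f=\psi(z)\sigma(v)$ with $\psi$ real, $\sigma:H\to H$ Lipschitz and $\sigma(x)\ne0$. Then such an LDP holds if and only if $\int|\psi|^2e^{\lambda|\psi|}d\nu<\infty$ for all $\lambda>0$.*

## 3. Tools

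Fix an orthonormal basis $(e_j)$ of $H$ whose span is a dense subspace of $V$. Put $P_nv=\sum_{j\le n}\langle v,e_j\rangle e_j$ and $H_n=P_nH$. If $\dim H<\infty$, then $P_n=I$ for large $n$. Define

$$\mathcal E_t(y)=|y_t|^2+\theta\int_0^t\|y_s\|^\alpha ds,\qquad\mathcal E(y)=\sup_{t\le T}\mathcal E_t(y).$$

**Itô's formula** [GK, GŠ]. Let $M$ be a càdlàg locally square integrable $H$-valued martingale with $M_0=0$. Let $y,a,b$ be progressively measurable, with paths in $L^\alpha(V)\cap L^\infty(H)$, $L^{\alpha'}(V^*)$ and $L^1(H)$ respectively. Suppose that $y=x+\int_0^\cdot(a+b)\,ds+M$ almost everywhere. Then the right side is a càdlàg $H$-valued version of $y$, and

$$|y_t|^2=|x|^2+2\int_0^t\langle a+b,y\rangle ds+2\int_0^t(y_{s-},dM_s)+[M]_t.\tag{3.1}$$

The same holds up to a stopping time. For $M=0$ this is the deterministic chain rule, and then $y\in C([0,T];H)$.

Weakly convergent sequences in $L^1$ are uniformly integrable. Therefore

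$$\rho_n\rightharpoonup0\ \text{ in }L^1(0,T)\quad\Longrightarrow\quad\sup_t\Big|\int_0^t\rho_n\,ds\Big|\to0.\tag{3.2}$$

The next two lemmas are standard.

**Lemma 3.1 (stochastic Gronwall).** *Let $y\ge0$ be adapted and càdlàg, $r$ adapted and continuous, and $k\ge0$ progressive with integrable paths. Let $L$ be a local martingale with $L_0=0$. Suppose that $y_t\le r_t+\int_0^tky\,ds+L_t$ up to a stopping time $\sigma\le T$. Then for all $\gamma,\delta,K>0$,*

$$\mathbb P\Big(\sup_{t\le\sigma}y_t>\gamma\Big)\le\frac{\delta e^K}\gamma+\mathbb P\Big(\sup_{t\le\sigma}r_t>\delta\Big)+\mathbb P\Big(\int_0^\sigma k\,ds>K\Big).$$

*Proof.* Let $\tau=\sigma\wedge\inf\{t:r_t>\delta\text{ or }\int_0^tk>K\}$ and $S_t=\delta+\int_0^{t\wedge\tau}ky\,ds+L_{t\wedge\tau}$. If $r_0\le\delta$, then $0\le y\le S$ on $[0,\tau]$. Otherwise $S\equiv\delta$. By the product rule, $S_t\exp(-\int_0^{t\wedge\tau}k)$ is a nonnegative local supermartingale starting at $\delta$. Apply the maximal inequality. ∎

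**Lemma 3.2.** *Under (H), for a.e. $t$, convergence $v_n\to v$ in $V$ implies $A(t,v_n)\rightharpoonup A(t,v)$ in $V^*$ (demicontinuity) and $\Sigma(t,v_n)\to\Sigma(t,v)$ in $\mathcal K$.*

*Proof.* By (H4), $A(v_n)$ is bounded, so (H2) gives the second assertion. If $a$ is a weak limit point of $A(v_n)$, then (H2) gives $2s\langle a-A(v-s\phi),\phi\rangle\le Cs^2$ for $\phi\in V$ and $0<s\le1$. Divide by $s$ and use (H1) to get $a=A(v)$. ∎

## 4. Galerkin approximations converge without compactness

Consider $\mathsf A=a+b$, with Borel maps $a:[0,T]\times V\to V^*$ and $b:[0,T]\times V\to H$. Call $\mathsf A$ *admissible* if, for a.e. $t$, it is demicontinuous and satisfies

$$2\langle\mathsf A(u)-\mathsf A(v),u-v\rangle\le(w_R(u)+w_R(v))|u-v|^2,\tag{4.1}$$

$$\|a(v)\|_*^{\alpha'}\le w_R(v),\qquad|b(v)|\le\lambda w_R(v)+q(t)/\lambda\quad(0<\lambda\le1),\tag{4.2}$$

whenever $|u|,|v|\le R$. Here $w_R$ is some system of weights and $q\in L^1(0,T)$.

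**Proposition 4.1.** *Let $\mathsf A$ be admissible. The problem $y'=\mathsf A(t,y)$, $y_0=x$, has at most one solution in $C(H)\cap L^\alpha(V)$ on any interval $[0,t]$.*

*Suppose that, for $n$ in an infinite set, $y_n:[0,T]\to H_n$ solves $y_n'=P_n\mathsf A(t,y_n)$ with $y_n(0)=P_nx$, and that $\sup_n\mathcal E(y_n)<\infty$. Then a solution $y$ exists on $[0,T]$, and $d(y_n,y)\to0$.*

*Proof.* Uniqueness follows from the chain rule, (4.1) and Gronwall's lemma. It therefore suffices to find, within any subsequence, a further subsequence converging to a solution. Write $\mathsf A_n=\mathsf A(\cdot,y_n)$.

*Weak limits.* By (4.2), $\int_E|b(y_n)|\le C\lambda+\lambda^{-1}\int_Eq$ for Borel sets $E$. So $b(y_n)$ is uniformly integrable, and hence relatively weakly compact in $L^1(H)$. Pass to a subsequence along which $y_n$, $a(y_n)$ and $b(y_n)$ converge weakly in $L^\alpha(V)$, $L^{\alpha'}(V^*)$ and $L^1(H)$. Let $y\in L^\infty(H)$ be the first limit and $\bar{\mathsf A}$ the sum of the other two.

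Testing with $e_j$ gives $y=x+\int_0^\cdot\bar{\mathsf A}\,ds$. Thus $y\in C(H)$ and

$$|y_t|^2=|x|^2+2\int_0^t\langle\bar{\mathsf A},y\rangle ds.\tag{4.3}$$

Fix $z\in C(H)\cap L^\alpha(V)$ and $z^*\in L^{\alpha'}(V^*)+L^1(H)$. We claim that, uniformly in $t$,

$$(y_m(t)-y(t),z(t))\to0,\quad\int_0^t\langle\mathsf A_m-\bar{\mathsf A},z\rangle ds\to0,\quad\int_0^t\langle z^*,y_m-y\rangle ds\to0.\tag{4.4}$$

The second limit follows from (3.2). It gives the first for $z=e_j$, and then for general $z$, since $y_m$ is bounded and $z([0,T])$ is compact in $H$. The third follows from (3.2) for the $L^{\alpha'}(V^*)$ part of $z^*$, and from dominated convergence for the $L^1(H)$ part.

*Strong convergence.* We have $|y_n(t)|^2=|P_nx|^2+2\int_0^t\langle\mathsf A_n,y_n\rangle ds$. Consequently

$$|y_n(t)-y_m(t)|^2=2\int_0^t\langle\mathsf A_n-\mathsf A_m,y_n-y_m\rangle ds+r_{nm}(t),$$

where

$$r_{nm}(t)=|P_nx|^2+|P_mx|^2-2(y_n(t),y_m(t))+2\int_0^t\big(\langle\mathsf A_n,y_m\rangle+\langle\mathsf A_m,y_n\rangle\big)ds.$$

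Each pairing in $r_{nm}$ has one factor indexed by $n$ and one indexed by $m$. Apply (4.4) first as $m\to\infty$ and then as $n\to\infty$. Both limits are uniform in $t$, and the result is

$$2|x|^2-2|y_t|^2+4\int_0^t\langle\bar{\mathsf A},y\rangle ds,$$

which vanishes by (4.3).

By (4.1), the energy bound and Gronwall's lemma, $d(y_n,y_m)^2\le C\sup_t|r_{nm}(t)|$. Hence $\lim_n\limsup_md(y_n,y_m)=0$. By the triangle inequality $(y_n)$ is Cauchy, so $d(y_n,y)\to0$.

*Identification.* The energy identities now give $\int_0^T\langle\mathsf A_n,y_n\rangle\to\int_0^T\langle\bar{\mathsf A},y\rangle$. Take $v=y-s\phi$ with $\phi\in L^\infty(0,T;V)$ and $0<s\le1$. By (4.1),

$$2\int_0^T\langle\mathsf A_n-\mathsf A(v),y_n-v\rangle dt\le C\,d(y_n,v)^2.$$

In the limit, $2s\int_0^T\langle\bar{\mathsf A}-\mathsf A(y-s\phi),\phi\rangle dt\le Cs^2$. Divide by $s$ and let $s\downarrow0$, using (4.2) and dominated convergence. Since $\phi$ is arbitrary, $\bar{\mathsf A}=\mathsf A(\cdot,y)$. ∎

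## 5. Proof of Theorem A

Fix $\varepsilon\le\kappa$ and let $\mathbb L=L^2(0,T;\mathcal K)$. For predictable $\eta=(\eta^W,\eta^N)$ with paths in $\mathbb L$, put

$$\mathcal I(\eta)_t=\sqrt\varepsilon\int_0^t\eta^W\,dW+\varepsilon\int_0^t\!\!\int_Z\eta^N\,d\tilde N .$$

Then $[\mathcal I(\eta)]_t-\varepsilon\int_0^t|\eta|^2ds$ is a local martingale. In this section $L$ denotes a local martingale starting at $0$, which may change from line to line. The projection $P_n$ acts on $\mathcal K$ by composition.

For uniqueness, apply (3.1) and (H2) to the difference of two solutions, stopped when either leaves a ball of $H$. Then use Lemma 3.1 with $r=0$. The rest of this section proves existence.

**Lemma 5.1.** *If $P_n\eta=\eta$, then $u=x+\int_0^\cdot A(s,u)\,ds+\mathcal I(\eta)$ has a unique solution. Its restriction to $[0,t]$ is determined by $\mathcal I(\eta)|_{[0,t]}$.*

*Proof.* The process $M=\mathcal I(\eta)$ is càdlàg in $H_n$, so its paths are bounded in $V$. Thus $A(t,\cdot+M_t(\omega))$ is admissible for a.e. $\omega$. Proposition 4.1, applied to $u-M$, gives the uniqueness assertions.

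For $k\ge n$ consider the random ODE $y_k'=P_kA(t,y_k+M_t)$ in $H_k$, with $y_k(0)=P_kx$. Its vector field is continuous in space, locally integrably bounded and locally one-sided Lipschitz. It therefore has a unique maximal solution, which is adapted (apply [LR, Theorem 3.1.1] after a cutoff).

Until $y_k$ leaves any given ball, $z_k=y_k+M$ satisfies, by Itô's formula and (H3),

$$\mathcal E_t(z_k)\le|x|^2+\varepsilon\int_0^t|\eta|^2ds+\int_0^tF(1+|z_k|^2)\,ds+L_t .$$

Lemma 3.1 bounds the supremum of the left side in probability, uniformly in $k$ and in the ball. So there is no explosion, and $(\mathcal E(y_k))_k$ is bounded in probability.

By Proposition 4.1, for each $K$,

$$\mathbf 1_{\{\mathcal E(y_k)\vee\mathcal E(y_l)\le K\}}\,d(y_k,y_l)\to0\quad\text{a.s. as }k,l\to\infty.$$

Hence $y_k$ converges uniformly, in probability, to an adapted process $y$. Along an a.s. convergent subsequence, Fatou's lemma gives $\liminf_k\mathcal E(y_k)<\infty$ a.s. Proposition 4.1 then shows that $y'=A(t,y+M)$ a.s. Take $u=y+M$. ∎

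Define delay operators on $\mathbb L$ by

$$(T_n\xi)(t)=\mathbf 1_{\{t>T/n\}}P_n\xi(t-T/n),$$

and let $\chi_t$ be multiplication by $\mathbf 1_{[0,t]}$. Then

$$|\chi_tT_n\xi|_{\mathbb L}\le|\chi_t\xi|_{\mathbb L},\qquad T_n^*\to I\ \text{ strongly}.\tag{5.1}$$

**Lemma 5.2.** *Let $(\xi_n)$ be random elements of $\mathbb L$, bounded in probability, and put*

$$r_{nm}(t)=\big|(\chi_tT_n\xi_n,T_m\xi_m)_{\mathbb L}-(\chi_t\xi_n,\xi_m)_{\mathbb L}\big|.$$

*Along a subsequence, $\lim_n\limsup_m\mathbb E[1\wedge\sup_tr_{nm}(t)]=0$.*

*Proof.* All norms are those of $\mathbb L$. Let $\Pi_k$ project onto the first $k$ vectors of an orthonormal basis. Pass to a subsequence along which the coordinates of $\xi_m$ converge in law in $\mathbb R^{\mathbb N}$. Closed balls of $\ell^2$ are closed in $\mathbb R^{\mathbb N}$, so the limit is the law of an $\mathbb L$-valued variable $\xi_\infty$. Thus $\Pi_k\xi_m\to\Pi_k\xi_\infty$ in law for each $k$.

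Define continuous seminorms $p_n(\eta)=\sup_t|(T_n^*-I)\chi_t\eta|$. Since $\{\chi_t\eta:t\le T\}$ is compact, $p_n(\eta)\to0$ for each $\eta$.

The difference defining $r_{nm}(t)$ equals

$$((T_m^*-I)\chi_tT_n\xi_n,\xi_m)+(\chi_t(T_n-I)\xi_n,\xi_m).$$

In the second term write $\xi_m=(I-\Pi_k)\xi_m+\Pi_k\xi_m$. On $\{|\xi_n|\vee|\xi_m|\le K\}$ we obtain

$$\sup_tr_{nm}(t)\le Kp_m(T_n\xi_n)+K\sup_t|(I-\Pi_k)\chi_t(T_n-I)\xi_n|+Kp_n(\Pi_k\xi_m).$$

Let $m\to\infty$ and then $k\to\infty$. This gives

$$\limsup_m\mathbb E[1\wedge\sup_tr_{nm}(t)]\le2\sup_j\mathbb P(|\xi_j|>K)+\mathbb E[1\wedge Kp_n(\xi_\infty)].$$

Finally let $n\to\infty$ and then $K\to\infty$. ∎

**Step 1: approximation.** We construct $u_n$ satisfying

$$u_n=x+\int_0^\cdot A(s,u_n)\,ds+\mathcal I(T_n\xi_n),\qquad\xi_n(t)=\Sigma(t,u_n(t-)).\tag{5.2}$$

Start with $\eta^0=0$. Let $u^j$ be the solution from Lemma 5.1 for $\eta^j$, and put $\eta^{j+1}=T_n\Sigma(\cdot,u^j_-)$. By induction, $\eta^j=\eta^{j-1}$ on $[0,jT/n]$. So $u^{n-1}$ solves (5.2).

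By (3.1), (5.1) and (H3),

$$\mathcal E_t(u_n)\le|x|^2+\int_0^tF(1+|u_n|^2)\,ds+L_t.\tag{5.3}$$

By Lemma 3.1 and (H4), both $\mathcal E(u_n)$ and $|\xi_n|_{\mathbb L}$ are bounded in probability. Pass to the subsequence given by Lemma 5.2.

**Step 2: convergence.** Expanding the square and using (5.1),

$$|\chi_t(T_n\xi_n-T_m\xi_m)|_{\mathbb L}^2\le|\chi_t(\xi_n-\xi_m)|_{\mathbb L}^2+2r_{nm}(t).$$

Let $\sigma=T\wedge\inf\{t:|u_n(t)|\vee|u_m(t)|>R\}$ and $k=w_R(u_n)+w_R(u_m)$. For $t\le\sigma$, (3.1) and (H2) give

$$|u_n(t)-u_m(t)|^2\le2\varepsilon r_{nm}(t)+\int_0^tk|u_n-u_m|^2ds+L_t .$$

Lemma 3.1 yields

$$\mathbb P(d(u_n,u_m)^2>\gamma)\le\frac{\delta e^K}\gamma+\mathbb P\big(2\varepsilon\sup_tr_{nm}>\delta\big)+\mathbb P\Big(\int_0^Tk>K\Big)+\mathbb P(\sigma<T).$$

Let $m\to\infty$, $n\to\infty$, $\delta\to0$, $K\to\infty$ and $R\to\infty$, in this order. It follows that $(u_n)$ is Cauchy for the metric $\mathbb E[1\wedge d]$. Its limit $X$ is adapted and càdlàg.

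**Step 3: identification.** Pass to a subsequence $n=n_j$ with $\sum_j2^jd(u_{n_j},X)<\infty$ a.s. The process

$$\zeta_t=|X_t|+\sum_j2^j|u_{n_j}(t)-X_t|$$

is adapted and càdlàg. Put $\tau=T\wedge\inf\{t:\zeta_t>R\}$, so that $\mathbb P(\tau=T)\to1$ as $R\to\infty$. Before time $\tau$ we have $|X|,|u_{n_j}|\le R$ and $|u_{n_j}-X|\le R2^{-j}$.

By (5.3), $\sup_n\mathbb E\int_0^\tau\|u_n\|^\alpha dt<\infty$. Using (H4), pass to a further subsequence such that

$$\mathbf 1_{[0,\tau]}\,(u_n,A(u_n),\xi_n)\rightharpoonup(\mathbf 1_{[0,\tau]}X,\ \bar a,\ \xi)$$

in $L^\alpha(V)\times L^{\alpha'}(V^*)\times L^2(\mathcal K)$ over $\Omega\times[0,T]$, with predictable limits. By (5.1),

$$\mathbf 1_{[0,\tau]}T_n\xi_n=\mathbf 1_{[0,\tau]}T_n(\mathbf 1_{[0,\tau]}\xi_n)\rightharpoonup\xi.$$

Hence $X_{t\wedge\tau}=x+\int_0^t\bar a\,ds+\mathcal I(\xi)_t$.

Take expectations in (3.1) at time $\tau$, for $X$ and for $u_n$. The stochastic integrals have mean zero, since their integrands are bounded and their integrators are square integrable. By (5.1) and Fatou's inequality $\mathbb E|X_\tau|^2\le\liminf\mathbb E|u_n(\tau)|^2$,

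$$\mathbb E\int_0^\tau\big(2\langle\bar a,X\rangle+\varepsilon|\xi|^2\big)dt\le\liminf_n\mathbb E\int_0^\tau\big(2\langle A(u_n),u_n\rangle+\varepsilon|\xi_n|^2\big)dt.\tag{5.4}$$

Let $v=X-s\phi$, where $0\le s\le1$ and $\phi$ is predictable with $|\phi|,\|\phi\|\le1$. By (H2), for $n=n_j$,

$$\mathbb E\int_0^\tau\big(2\langle A(u_n)-A(v),u_n-v\rangle+\varepsilon|\xi_n-\Sigma(v)|^2\big)dt\le C(R2^{-j}+s)^2 .$$

Expand the left side and use (5.4) and the weak limits. We get

$$\mathbb E\int_0^\tau\big(2s\langle\bar a-A(X-s\phi),\phi\rangle+\varepsilon|\xi-\Sigma(X-s\phi)|^2\big)dt\le Cs^2 .$$

Taking $s=0$ gives $\xi=\Sigma(X)$ on $[0,\tau]$. Dropping the square, dividing by $s$ and letting $s\downarrow0$ gives $\bar a=A(X)$ there. So $X$ solves (1.1) up to $\tau$. Letting $R\to\infty$ proves Theorem A. ∎

## 6. The skeleton equation

In Sections 6 and 7 we assume (H) and (E). Young's inequality $rg\le e^r-1+\ell(g)$ holds for $r\in\mathbb R$ and $g\ge0$. For $\lambda>0$ and $r\ge0$ it gives

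$$\int\psi(g-1)\,d\nu\le\Lambda_\lambda[\psi]+\frac1\lambda\int\ell(g)\,d\nu,\tag{6.1}$$

$$r|g-1|\le\frac\lambda2r^2e^{\lambda r}+\frac{\ell(g)}\lambda,\tag{6.2}$$

$$\min(\varepsilon r^2,r)\,g\le\varepsilon r^2e^{\lambda r}+\frac{\ell(g)}\lambda.\tag{6.3}$$

For (6.3), apply it to $s=\lambda\min(\varepsilon r^2,r)$ and use $e^s-1\le se^s$.

Put $A_c=A+\Gamma_c$, and $\beta_R=2/\kappa+1/\lambda_R$ for $R=0$ and for $R\ge1$. For $|u|,|v|\le R$ we have

$$|\Gamma_c(v)|\le\lambda w_R(v)+q_c/\lambda\qquad(0<\lambda\le1),\tag{6.4}$$

$$2\langle A_c(u)-A_c(v),u-v\rangle\le(w_R(u)+w_R(v)+\beta_Rq_c)|u-v|^2,\tag{6.5}$$

and for all $v\in V$,

$$2\langle A_c(v),v\rangle+\theta\|v\|^\alpha\le(F+\beta_0q_c)(1+|v|^2).\tag{6.6}$$

Indeed, (6.4) follows from (6.2), (E1) and (H4). For (6.5) and (6.6), use $2(Sh,y)\le\kappa|S|^2+\kappa^{-1}|h|^2|y|^2$ for the Wiener part and (6.1) for the jump part. Then apply (E2) and (E3).

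**Existence and uniqueness.** For a.e. $t$, the map $\Gamma_c(t,\cdot):V\to H$ is continuous. To see this, note that $(g-1)^2\le2K\ell(g)$ on $\{g\le K\}$ for $K\geq 1$. So Lemma 3.2 handles the Wiener part and the integral over $\{g\le K\}$. By (6.2), the remaining integral has norm at most

$$\lambda w_R(v)+\lambda^{-1}\int_{\{g>K\}}\ell(g)\,d\nu.$$

This is uniformly small on bounded subsets of $V$ if we choose $\lambda$ small and then $K$ large.

Thus $A_c$ is admissible. Its Galerkin equations have local Carathéodory solutions. By (6.6) and Gronwall's lemma, these are global and have uniformly bounded energy. Proposition 4.1 gives the unique solution $Y^{x,c}$, and (6.6) gives

$$1+\mathcal E_t(Y^{x,c})\le(1+|x|^2)\exp\int_0^t(F+\beta_0q_c)\,ds.\tag{6.7}$$

**Continuity in the control.** Choose $Z_k\uparrow Z$ with $\nu(Z_k)<\infty$, and let $\mathcal C_M=\{c:J(c)\le M\}$. Write $c_n\rightharpoonup c$ if $h_n\rightharpoonup h$ in $L^2(0,T;U)$ and $g_n\rightharpoonup g$ in every $L^1([0,T]\times Z_k)$.

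By convexity and Fatou's lemma, $J$ is lower semicontinuous for this convergence. Since $\ell$ is superlinear, the Dunford–Pettis theorem and a diagonal argument show that $\mathcal C_M$ is sequentially compact.

**Proposition 6.1.** *If $c_n\rightharpoonup c$ in $\mathcal C_M$, then $d(Y^{x,c_n},Y^{x,c})\to0$.*

*Proof.* Put $Y=Y^{x,c}$, $y_n=Y^{x,c_n}-Y$ and $r_n=\Gamma_{c_n}(Y)-\Gamma_c(Y)$. By (6.5), (6.7) and Gronwall's lemma,

$$\sup_t|y_n(t)|^2\le C\sup_t\Big|\int_0^t(r_n,y_n)\,ds\Big|.\tag{6.8}$$

Let $b=B(\cdot,Y)$ and $\varphi=f(\cdot,Y,\cdot)$. Truncate them by $b_k=P_kb$ and $\varphi_k=\mathbf 1_{Z_k}\mathbf 1_{\{|\varphi|\le k\}}P_k\varphi$, and set

$$r_n^k=b_k(h_n-h)+\int_Z\varphi_k(g_n-g)\,d\nu .$$

Since $|\varphi-\varphi_k|\le|\varphi|$, inequality (6.2) gives, for every $\lambda>0$,

$$\int_0^T|r_n-r_n^k|\,dt\le\lambda\int_0^T\Big(|b-b_k|^2+\int_Z|\varphi-\varphi_k|^2e^{\lambda|\varphi|}d\nu\Big)dt+\frac{2M}\lambda .$$

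By (H4), (E1) and dominated convergence, the integral on the right vanishes as $k\to\infty$. As $\lambda$ is arbitrary, $\sup_n\int_0^T|r_n-r_n^k|\,dt\to0$. The $y_n$ are uniformly bounded in $H$, so it suffices to treat $r_n^k$ in (6.8) for fixed $k$.

We have $r_n^k=\sum_{j\le k}\rho_{n,j}e_j$ with $\rho_{n,j}\rightharpoonup0$ in $L^1(0,T)$. By (3.2), the primitives of $\rho_{n,j}$ tend to zero uniformly. By (H4), (6.4) and (6.7), the functions $(y_n,e_j)$ have total variation bounded uniformly in $n$. Integration by parts gives $\sup_t|\int_0^t(r_n^k,y_n)\,ds|\to0$. ∎

We record three consequences.

**(a)** The infimum defining $I_x$ is attained when it is finite, and $\{I_x\le M\}=\{Y^{x,c}:c\in\mathcal C_M\}$ is compact.

**(b)** Given $c=(h,g)$, let $c_n=(h,(g\wedge n)\vee n^{-1})$. Then $J(c_n)\le J(c)$ and $d(Y^{x,c_n},Y^{x,c})\to0$.

**(c)** If $c$ is a predictable random control, then $Y^{x,c}$ is adapted. Indeed, $\mathcal C_M$ is closed in the Polish space $L^2(0,T;U)\times\prod_kL^1([0,T]\times Z_k)$, and the solution map is continuous on it. So the solution map is Borel. By uniqueness, $Y_t^{x,c}$ is unchanged if $c$ is replaced by $(0,1)$ after time $t$, and this modified control is $\mathcal F_t$-measurable.

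## 7. Proof of Theorem B

### Changes of measure

Let $c=(h,g)$ be a predictable random control with $|\log g|$ bounded by a constant. Then $\ell(g)$, $(g-1)^2$ and $(\log g)^2$ are comparable. Let $D^c>0$ be the stochastic exponential of

$$L^c=\varepsilon^{-1/2}\int h\,dW+\iint(g-1)\,d\tilde N.$$

If $\mathbb ED_T^c=1$ and $\mathbb E[D_T^cJ(c)]<\infty$, we call $\mathbb Q=D_T^c\,\mathbb P$ a *tilt* with control $c$.

By Girsanov's theorem [JS, §III.3], under a tilt $\mathbb Q$ the process $W^{\mathbb Q}=W-\varepsilon^{-1/2}\int h\,dt$ is a cylindrical Wiener process, and $N$ has compensator $\varepsilon^{-1}g\,dt\,d\nu$. Write $\tilde N^{\mathbb Q}$ for the corresponding compensated measure. The formula for the stochastic exponential reads

$$\log D_T^c=\varepsilon^{-1/2}\int_0^Th\,dW^{\mathbb Q}+\int_0^T\!\!\int_Z\log g\,d\tilde N^{\mathbb Q}+\varepsilon^{-1}J(c).$$

Both integrals are square integrable $\mathbb Q$-martingales. Therefore

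$$\varepsilon\,\mathbb E_{\mathbb Q}\log\frac{d\mathbb Q}{d\mathbb P}=\mathbb E_{\mathbb Q}J(c).\tag{7.1}$$

**Lemma 7.1.** *(i) Every deterministic control with $\log g$ bounded defines a tilt. (ii) Every probability on $\mathcal F_T$ whose density lies in $[a,1/a]$ for some $a>0$ is a tilt.*

*Proof.* (i) The bracket $\langle L^c\rangle_T$ is deterministic and finite, so $D^c$ is a square integrable martingale.

(ii) Every square integrable $\mathcal F_T$-measurable variable is its mean plus stochastic integrals against $W$ and $\tilde N$. For finitely many Brownian motions and Poisson processes this is [JS, Theorem III.4.34]. The general case follows by $L^2$ approximation, since the stochastic integrals form a closed subspace.

Apply this to the density process $D_t\in[a,1/a]$. We get $dD=D_-\,dL^c$ for a predictable pair $(h,g)$ with

$$\mathbb E\int|h|^2dt+\mathbb E\iint(g-1)^2d\nu\,dt<\infty.$$

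At each atom $(t,z)$ of $N$ we have $g(t,z)=D_t/D_{t-}\in[a^2,a^{-2}]$. The predictable set $\{g\notin[a^2,a^{-2}]\}$ is thus not charged by $N$, and so is $\mathbb P\otimes dt\otimes\nu$-null. Set $g=1$ on it. ∎

### A law of large numbers, uniform over tilts

**Proposition 7.2.** *For $\rho,s_0,\delta>0$ let*

$$\omega(\varepsilon)=\sup\ \mathbb Q\big(d(X^{\varepsilon,x},Y^{x,c})>\delta/2\big),$$

*where the supremum is over $|x|\le\rho$ and all tilts $\mathbb Q$ whose control satisfies $\mathbb E_{\mathbb Q}J(c)\le s_0$. Then $\omega(\varepsilon)\to0$ as $\varepsilon\to0$.*

*Proof.* Write $X=X^{\varepsilon,x}$ and $Y=Y^{x,c}$. Under $\mathbb Q$,

$$X=x+\int_0^\cdot A_c(X)\,ds+\mathcal M,\qquad\mathcal M=\sqrt\varepsilon\int B(X)\,dW^{\mathbb Q}+\varepsilon\iint f(X_-)\,d\tilde N^{\mathbb Q}.$$

The martingale $\mathcal M$ is locally square integrable because $g$ is bounded. No estimate below depends on that bound.

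Fix $M>0$. Put $K=(2+\rho^2)\exp(\|F\|_{L^1}+\beta_0M)$, $R=\sqrt K$, and

$$\tau=T\wedge\inf\Big\{t:\mathcal E_t(X)>K\ \text{ or }\int_0^tq_c\,ds>M\Big\}.$$

For $t\le\tau$ we have $|X_{t-}|\le R$, $\theta\int_0^t\|X\|^\alpha ds\le K$ and $\int_0^tq_c\,ds\le M$. By (6.7), also $\mathcal E_t(Y)\le K$.

*The noise is small.* Let

$$S=\int_0^\tau\!\!\int_Z\min\big(\varepsilon^2|f(X_-)|^2,\ \varepsilon|f(X_-)|\big)\,dN .$$

By (6.3) and (E1), for every $\lambda\ge R$,

$$\mathbb E_{\mathbb Q}S=\mathbb E_{\mathbb Q}\int_0^\tau\!\!\int_Z\min(\varepsilon|f|^2,|f|)\,g\,d\nu\,dt\le\varepsilon\Big(\|F_\lambda\|_{L^1}+\frac{C_\lambda K}\theta\Big)+\frac M\lambda .$$

Letting $\varepsilon\to0$ and then $\lambda\to\infty$ shows that $\mathbb E_{\mathbb Q}S\to0$, uniformly in $x$ and $\mathbb Q$.

Separate the jumps of size at most $1$ from the others. With (H4) this gives

$$[\mathcal M]_\tau^{1/2}\le\sqrt\varepsilon\,\big(\|F_R\|_{L^1}+C_RK/\theta\big)^{1/2}+\sqrt S+S .$$

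So $\mathbb E_{\mathbb Q}[\mathcal M]_\tau^{1/2}\to0$ uniformly. By the Burkholder–Davis–Gundy inequality with exponent $1$, the variable

$$\eta=[\mathcal M]_\tau+2\sup_{t\le\tau}\Big|\int_0^t(X_-,d\mathcal M)\Big|+2\sup_{t\le\tau}\Big|\int_0^t(X_--Y,d\mathcal M)\Big|$$

tends to zero in $\mathbb Q$-probability, uniformly in $x$ and $\mathbb Q$.

*Removing the stopping time.* Work on the event $\{\eta\le1,\ J(c)\le M\}$. By (3.1) and (6.6), for $t\le\tau$,

$$1+\mathcal E_t(X)\le2+\rho^2+\int_0^t(F+\beta_0q_c)(1+\mathcal E_s(X))\,ds.$$

Gronwall's lemma gives $\mathcal E_\tau(X)\le K-1$. If $\tau<T$, right continuity would give $\mathcal E_\tau(X)\ge K$. Hence $\tau=T$.

On the same event, (3.1), (6.5) and Gronwall's lemma give

$$d(X,Y)^2\le\eta\exp\big(2\|F_R\|_{L^1}+2C_RK/\theta+\beta_RM\big).$$

Since $\mathbb Q(J(c)>M)\le s_0/M$, we conclude that $\limsup_{\varepsilon\to0}\omega(\varepsilon)\le s_0/M$. Let $M\to\infty$. ∎

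### The two bounds

**Lower bound.** Let $I_x(\phi)\le s_0$. By (a) and (b) of Section 6, there is a deterministic control $c$ with $\log g$ bounded, $J(c)\le I_x(\phi)$ and $d(Y^{x,c},\phi)<\delta/2$. Let $\mathbb Q$ be its tilt, and let $E=\{d(X^{\varepsilon,x},\phi)<\delta\}$. Then $\mathbb Q(E)\ge1-\omega(\varepsilon)$.

Jensen's inequality on $E$ and on its complement gives

$$\mathbb Q(E)\log\frac1{\mathbb P(E)}\le\mathbb E_{\mathbb Q}\log\frac{d\mathbb Q}{d\mathbb P}+\log2.$$

By (7.1),

$$-\varepsilon\log\mathbb P(E)\le\frac{I_x(\phi)+\varepsilon\log2}{1-\omega(\varepsilon)}.$$

This proves (2.2), with the stated uniformity.

**Upper bound.** Let $E=\{d(X^{\varepsilon,x},\{I_x\le s\})\ge\delta\}$ and $p=\mathbb P(E)$. We may assume that $\varepsilon<1$, $p>0$ and $-\varepsilon\log p\le s$. Define

$$\frac{d\mathbb Q}{d\mathbb P}=\varepsilon+(1-\varepsilon)\frac{\mathbf 1_E}p\in[\varepsilon,1/p].$$

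By Lemma 7.1, $\mathbb Q$ is a tilt. By (7.1), its control satisfies $\mathbb E_{\mathbb Q}J(c)\le-\varepsilon\log p\le s_0$. Also $\mathbb Q(E)\ge1-\varepsilon$.

On $E\cap\{d(X^{\varepsilon,x},Y^{x,c})\le\delta/2\}$, the path $Y^{x,c}$ lies outside $\{I_x\le s\}$, so $J(c)>s$. Therefore

$$-\varepsilon\log p\ge\mathbb E_{\mathbb Q}J(c)\ge s\,(1-\varepsilon-\omega(\varepsilon)).$$

This proves (2.3) and completes the proof of Theorem B. ∎

## 8. Sharpness and examples

### Proof of Theorem D

The obstruction is a single macroscopic jump, as for real Lévy processes [LS]. We first show that any LDP with compact level sets in the Skorokhod space implies, for every $r>0$,

$$\lim_{s\downarrow0}\ \limsup_{\varepsilon\to0}\ \varepsilon\log\mathbb P\Big(\sup_{t\le s}|X^{\varepsilon,x}_t-x|\ge r\Big)=-\infty.\tag{8.1}$$

Let $E_s=\{\phi:\phi_0=x,\ \sup_{t\le s}|\phi_t-x|\ge r\}$. The definition of the Skorokhod topology gives $\overline{E_s}\subset E_{2s}$. By right continuity, $\bigcap_s\overline{E_s}=\emptyset$. Each compact level set therefore misses $\overline{E_s}$ for small $s$, and the LDP upper bound gives (8.1).

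Almost surely, at every atom $(t,z)$ of $N$ we have $X_{t-}\in V$ and $\Delta X_t=\varepsilon f(t,X_{t-},z)$. An atom in $(0,s]\times\{m\ge3r/\varepsilon\}$ thus forces $X\in E_s$. Hence

$$\mathbb P(X^{\varepsilon,x}\in E_s)\ge1-\exp\big(-s\varepsilon^{-1}\nu(m\ge3r/\varepsilon)\big).$$

By (8.1), $\nu(m\ge y)$ decays faster than every exponential as $y\to\infty$. Since $m\in L^2(\nu)$, the first assertion follows.

In the two special cases, (H) holds because $\psi$ is square integrable. For necessity, take $r$ small and $m$ a positive multiple of $|\psi|$. Sufficiency is Corollary C. ∎

### Example 1: an unbounded domain and gradient-dependent jumps

Take $H=L^2(\mathbb R^2)$, $V=H^2(\mathbb R^2)$, $\alpha=2$ and $U=Z=\mathbb R^2$. Let $\nu$ be any Lévy measure. Consider the Cahn–Hilliard drift with transport and displacement noise:

$$A(v)=-\Delta^2v+\Delta(v^3-v),\qquad B(v)h=h\cdot\nabla v,\qquad f(v,z)=v(\cdot+z)-v .$$

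Integration by parts and Agmon's inequality $\|v\|_{L^\infty}^2\le C|v|\|v\|$ give, with $y=u-v$,

$$2\langle A(u)-A(v),y\rangle\le-|\Delta y|^2+C(1+|u|^2\|u\|^2+|v|^2\|v\|^2)|y|^2,$$

$$2\langle A(v),v\rangle\le-|\Delta v|^2+|v|^2,\qquad\|A(v)\|_*\le C(1+|v|^2)\|v\|.$$

The map $\Sigma$ is linear, and $|f(v,z)|\le\min(2|v|,|z||\nabla v|)$. By interpolation, $|\Sigma(v)|^2\le\frac14|\Delta v|^2+C|v|^2$. This gives (H) with $\kappa=1$, and also (E1).

Next, $2(f(v,z),v)=-|f(v,z)|^2$, and $\Lambda_\lambda[\psi]\le\int|\psi|\,d\nu$ when $\psi\le0$. The extra terms in (E2) and (E3) are therefore at most $|\Sigma(y)|^2$ and $|\Sigma(v)|^2$, and the dissipation absorbs them.

So Theorems A and B apply. The embedding $V\subset H$ is not compact. If $\nu$ is infinite, (1.2) also fails, since it would force $L\ge2$ for all $z\ne0$.

### Example 2: the threshold for dependence on the $V$-norm

Let $H=L^2(\mathbb R)$, $V=H^1(\mathbb R)$, $A=\partial^2$ and $B=0$. Let $Z$ be a single point of mass one. Let $f$ be the Fourier multiplier with symbol $i\,\mathrm{sgn}(k)\log^\gamma(e+|k|)$, where $\gamma>0$.

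Since $|f(v)|\le C\|v\|$ and $(f(v),v)=0$, conditions (H), (E2) and (E3) hold for every $\gamma$.

*For $\gamma<1$ the LDP holds.* Splitting frequencies at $1+\|v\|$ gives

$$|f(v)|\le(1+|v|)\log^\gamma(e+1+\|v\|),$$

which implies (E1).

*For $\gamma>1$ and suitable $x$, there is no LDP at speed $1/\varepsilon$ with compact level sets.* Choose $b>0$ and $0<a<1$ with $a(\gamma-b)>1$. Define $x\in H$ by

$$\hat x(k)=(e+|k|)^{-1/2}\log^{-1/2-b}(e+|k|).$$

Before the first jump, $|\hat X_t(k)|=e^{-tk^2}\hat x(k)$. Hence, for small $t$ up to that jump,

$$|f(X_{t-})|^2\ge c\int_1^{t^{-1/2}}\frac{\log^{2\gamma-2b-1}(e+k)}{e+k}\,dk\ge c'\log^{2(\gamma-b)}(1/t).$$

Put $t_\varepsilon=\exp(-\varepsilon^{-a})$. A first jump before $t_\varepsilon$ has size at least $c''\varepsilon^{1-a(\gamma-b)}$, which tends to infinity. For small $\varepsilon$ this event has probability at least $t_\varepsilon$, and $\varepsilon\log t_\varepsilon\to0$. So (8.1) fails.

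The same argument applies to $f(v)=\partial v$. The LDP thus fails for this Poisson transport noise, although it holds for its Wiener analogue.

### Example 3: the exponential term in (E2) cannot be dropped

Let $V=H=\mathbb R$, $A=B=0$, $x=0$, $T=1$ and $Z=\{1,2,\dots\}$. Put

$$\nu_k=\nu(\{k\})=\exp(-2^k/k^2),\qquad f(v,k)=\min(2^k|v|,1).$$

Then (H), (E1) and (E3) hold. The Lipschitz constant $G(k)=2^k$ even satisfies $\int e^{G^a}d\nu<\infty$ for every $0<a<1$. The solution is $X^{\varepsilon,0}\equiv0$.

Let $g(t,k)=1+1/\nu_k$ for $2^{-k}<t\le2^{1-k}$, and $g=1$ otherwise. Then $\phi(t)=t$ solves (2.1). Its cost is

$$\sum_k2^{-k}\nu_k\,\ell(1+1/\nu_k)\le\sum_k2^{1-k}\big(\log2+2^k/k^2\big)<\infty.$$

Thus the lower bound (2.2) fails. In particular, the factor $e^{\delta_RG_R}$ in (2.4) cannot be replaced by $e^{G_R^a}$ with $a<1$.
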